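\documentclass[12pt,leqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{On the Koszul Complex of a Coincident Root Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\bigskip
\noindent\parbox{12cm}{
{\bf Abstract.}
Chipalkatti showed that the equations of a given degree satisfied by
binary forms with prescribed root multiplicities form a cohomology
group of an explicit complex of $SL_2$--representations. We give a short
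proof, by recognising his complex as the top cohomology of a Koszul
complex which is exact for a trivial reason.
}

\medskip

\section{Introduction}
Let $F=\sum_{j=0}^d a_j\,x^jy^{d-j}$ be a complex binary form of degree
$d\ge 1$, and let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a partition of
$d$. The forms which can be written as $\prod_i \ell_i^{\lambda_i}$, with
the $\ell_i$ linear, make up the coincident root (CR) locus
$X=X_\lambda\subseteq\PP^d$. Its ideal $I_X$ is stable under $SL_2$, and
one would like to know the representations $(I_X)_m$.

The search for equations of $X$ goes back to Cayley \cite{Cayley}.
Weyman \cite{Weyman} studied the partitions $(r\,1^{d-r})$, and Raicu,
Sam, Weyman and Yang \cite{RSWY} have recently determined $I_X$ when all
the parts are equal. For arbitrary $\lambda$ and $m$, Chipalkatti
constructed a complex of representations whose zeroth cohomology is
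$(I_X)_m$; this is the main result of \cite{Ch} (Corollary 3.5 there).

His proof resolves the graph of the normalisation $Y\to X$ by an
Eagon--Northcott complex on $Y\times\PP^d$ or, in a variant, by a Koszul
complex. One spectral sequence computes the direct image on $\PP^d$, and
two more compute the hypercohomology of the resulting complex. The first
step requires a degeneracy locus to equal the graph as a scheme, a point
which was completed by Kurmann \cite{Kurmann}.

The proof given here (Theorem \ref{main}) works with a single complex of
sums of line bundles on $Y$, see formula (\ref{defK}). This complex is
exact because the sum of a unit and a nilpotent is a unit. Its top
cohomology is Chipalkatti's complex, term for term, and its global
sections compute $(I_X)_m$. The long exact cohomology sequence connects
the two, as in Green's duality theorem \cite{Green}. No degeneracy locus,
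higher direct image or spectral sequence is needed, and no result of
\cite{Ch} or \cite{Kurmann} is used.

The proof occupies \S\ref{proof.subsection}, and it gives all the
cohomology groups of the complex. In \S\ref{variants.subsection} we
deduce the other forms in which \cite{Ch} states the result.
Section \ref{computation.section} contains an example, and section
\ref{comments.section} discusses the sources of the argument.

We work over $\C$. Symmetric and exterior powers with a negative exponent
are zero. References to \cite{Ch} follow the numbering of the arXiv
version.

\section{Preliminaries}

\subsection{The CR locus}
Let $V$ be the vector space with basis $x,y$. Let $W=\Sym^d V^*$, with
basis $a_0,\dots,a_d$ dual to the monomials $x^jy^{d-j}$. Write
$S=\bigoplus S_s$ for the polynomial ring $\C[a_0,\dots,a_d]$, and
$\mm=(a_0,\dots,a_d)$.

Suppose that $\lambda$ has $e_r$ parts equal to $r$, so that
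$n=\sum e_r\ge 1$. Then $X$ is the image of the morphism
\[
f:\ Y=\prod_{r=1}^d \PP\,\Sym^{e_r}V\lra\PP^d,\qquad
(G_1,\dots,G_d)\longmapsto\prod_r G_r^{\,r}.
\]
Here $\dim Y=n$. Put $L=f^*\OO_{\PP^d}(1)=\OO_Y(1,2,\dots,d)$, and
\[
R=\bigoplus_k R_k,\qquad
R_k=H^0(Y,L^k)=\bigotimes_r\Sym^{rk}(\Sym^{e_r}V^*).
\]
In particular $R_0=\C$, and $R_k=0$ for $k<0$.

Let $q_j\in R_1$ be the coefficient of $x^jy^{d-j}$ in
$\prod_r G_r^{\,r}$. The $q_j$ have no common zero on $Y$, since a product
of nonzero forms is nonzero. A form in the $a_j$ vanishes on $X=f(Y)$
exactly when it is killed by the substitution
\[ \rho:S\lra R,\qquad a_j\longmapsto q_j. \]
Thus $(I_X)_m$ is the kernel of $\rho_m:S_m\to R_m$.

\subsection{Line bundles on $Y$}
The cohomology of $\OO_{\PP^e}(k)$ is concentrated in degree $0$ if
$k\ge0$, and in degree $e$ if $k<0$. In the latter case, multiplication
puts it in duality with $H^0(\OO_{\PP^e}(-k-e-1))$; see
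\cite[III.5.1]{Ha}. By the K\"unneth formula,
\begin{equation}\label{vanishing}
H^q(Y,L^k)=0\qquad\text{for $0<q<n$ and all $k$,}
\end{equation}
and for every integer $\alpha$,
\begin{equation}\label{defM}
H^n(Y,L^{-\alpha-1})=M(\alpha):=
\bigotimes_r\Sym^{r\alpha+r-e_r-1}(\Sym^{e_r}V).
\end{equation}
This space is zero for $\alpha<0$. The map $M(\alpha)\to M(\alpha-1)$
induced by the section $q_j$ is contraction with $q_j$, i.e., the
transpose of multiplication by $q_j$ on the dual spaces of polynomials.

\subsection{Koszul complexes}
Let $\iota_j:\wedge^iW\to\wedge^{i-1}W$ be contraction with
$x^jy^{d-j}$. The Koszul complex of elements $\xi_0,\dots,\xi_d$ in a
commutative $\C$--algebra $B$ is $B\otimes\wedge^\bullet W$, with
differential $\sum_j\xi_j\otimes\iota_j$. We need two standard facts
\cite[Ch.~17]{Ei}.
\begin{itemize}
\item[(K1)] If some $\xi_j$ is a unit, then the complex is exact. (Left
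multiplication by $\xi_j^{-1}\otimes a_j$ is a contracting homotopy.)
\item[(K2)] If $B$ is a polynomial ring $A[\xi_0,\dots,\xi_d]$, then the
complex is a resolution of $B/(\xi_0,\dots,\xi_d)=A$.
\end{itemize}
When $B$ is graded and the $\xi_j$ have degree one, we grade the complex
by giving $W$ degree one.

\section{The ideal of the CR locus}

\subsection{Chipalkatti's complex}
Fix $m\ge0$, and define
\begin{equation}\label{defC}
\begin{aligned}
Q(\alpha,p)&=M(\alpha)\otimes S_{m+p+\alpha-n-1}\otimes\wedge^{n+2-p}W,\\
C^p&=\bigoplus_{0\le\alpha\le n-p}Q(\alpha,p).
\end{aligned}
\end{equation}
The differential $C^p\to C^{p+1}$ is $\partial-\delta$, where
\[
\begin{aligned}
\partial&=\sum_j 1\otimes a_j\otimes\iota_j:\
Q(\alpha,p)\lra Q(\alpha,p+1),\\
\delta&=\sum_j q_j\otimes1\otimes\iota_j:\
Q(\alpha,p)\lra Q(\alpha-1,p+1).
\end{aligned}
\]
A component is omitted if its target is not a summand of $C^{p+1}$.
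This is the complex written $H^0(\PP^d,\GG^\bullet(m))$ in
\cite[\S3.3]{Ch}, where the summands with $M(\alpha)=0$ are left out.
The relative sign of $\partial$ and $\delta$ is immaterial, since
multiplying $Q(\alpha,p)$ by $(-1)^\alpha$ reverses it.

\begin{Theorem}[Chipalkatti]\label{main}
For every partition $\lambda$ and every $m\ge0$, there are isomorphisms
of $SL(V)$--representations
\[
H^p(C^\bullet)\cong
\begin{cases}
(I_X)_m=H^0(\PP^d,\II_X(m)) & \text{for $p=0$,}\\
\coker\rho_m & \text{for $p=1$,}\\
0 & \text{otherwise.}
\end{cases}
\]
\end{Theorem}

\subsection{A Koszul complex on $Y$}\label{proof.subsection}
The following lemma is the usual dimension shifting argument. We write
$H^q\KK$ for $H^q(Y,\KK)$.

\begin{Lemma}\label{shift}
Let $\KK_\bullet$ be an exact complex of sheaves on $Y$, with
$H^q\KK_i=0$ for $0<q<n$ and all $i$. Then there are natural isomorphisms
\[ H_i(H^0\KK_\bullet)\cong H_{i+n+1}(H^n\KK_\bullet)
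\qquad\text{for all $i\in\mathbb Z$.} \]
\end{Lemma}

\begin{proof}
Break the complex into short exact sequences
\[ 0\lra\ZZ_i\lra\KK_i\lra\ZZ_{i-1}\lra0. \]
The functor $H^0$ is left exact, and $H^n$ is right exact because
$\dim Y=n$ \cite[III.2.7]{Ha}. Hence
\[
\begin{aligned}
H_i(H^0\KK_\bullet)&=\coker\,(H^0\KK_{i+1}\to H^0\ZZ_i),\\
H_{i+n+1}(H^n\KK_\bullet)&=\ker\,(H^n\ZZ_{i+n}\to H^n\KK_{i+n}).
\end{aligned}
\]
The connecting homomorphisms identify this cokernel with this kernel.
They do so directly if $n=1$, and through the chain
\[ H^1\ZZ_{i+1}\cong H^2\ZZ_{i+2}\cong\dots\cong H^{n-1}\ZZ_{i+n-1} \]
if $n\ge2$.
\end{proof}

\noindent{\sc Proof of Theorem \ref{main}.}
Consider the sheaf of graded rings on $Y$
\[ \BB=\Bigl(\,\bigoplus_{k\in\mathbb Z}L^k\Bigr)\otimes_\C S/\mm^m, \]
and its sections $\xi_j=1\otimes a_j-q_j\otimes1$ of degree one. Let
$\KK_\bullet$ be the degree $m$ part of their Koszul complex, so that
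\begin{equation}\label{defK}
\KK_i=\bigoplus_{0\le s<m}L^{m-i-s}\otimes S_s\otimes\wedge^iW.
\end{equation}

\smallskip
\noindent Step 1: \emph{$\KK_\bullet$ is exact.}
On the open set where $q_j\ne0$, the section $q_j\otimes1$ is a unit of
$\BB$, whereas $1\otimes a_j$ is nilpotent. So $\xi_j$ is a unit there,
and (K1) applies. These open sets cover $Y$.

\smallskip
\noindent Step 2: \emph{$H^n\KK_\bullet$ is Chipalkatti's complex.}
In (\ref{defK}), put $i=n+2-p$ and $m-i-s=-\alpha-1$. Then
$s=m+p+\alpha-n-1$, and the condition $s<m$ becomes $\alpha\le n-p$.
By (\ref{defM}) we get $H^n\KK_{n+2-p}=C^p$, and the differential
$\sum\xi_j\otimes\iota_j$ induces $\partial-\delta$. By Step 1 and
(\ref{vanishing}), the lemma applies and gives
\begin{equation}\label{compare}
H^p(C^\bullet)\cong H_{1-p}(H^0\KK_\bullet).
\end{equation}

\smallskip
\noindent Step 3: \emph{The homology of $H^0\KK_\bullet$.}
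Let $P_\bullet$ be the degree $m$ part of the Koszul complex of the
$\xi_j$ over the untruncated ring $R\otimes S$, so that
\[ P_i=\bigoplus_{s\ge0}R_{m-i-s}\otimes S_s\otimes\wedge^iW. \]
A translation of variables shows that $R\otimes S=R[a_0,\dots,a_d]$ is
also the polynomial ring $R[\xi_0,\dots,\xi_d]$. By (K2), $P_\bullet$
resolves $R_m$, with augmentation $g\otimes h\mapsto g\,\rho(h)$.

Now $H^0\KK_\bullet$ is the quotient of $P_\bullet$ by the summands with
$s\ge m$. Since $R$ vanishes in negative degrees, there is only one such
summand, namely $R_0\otimes S_m=S_m\subseteq P_0$. The long exact
homology sequence therefore reduces to
\[
0\lra H_1(H^0\KK_\bullet)\lra S_m\stackrel{\rho_m}{\lra}R_m
\lra H_0(H^0\KK_\bullet)\lra0,
\]
together with $H_i(H^0\KK_\bullet)=0$ for $i\ne0,1$. By (\ref{compare}),
these are the asserted isomorphisms.

They are equivariant, because the Koszul differentials depend only on the
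equivariant map $w\mapsto1\otimes w-\rho(w)\otimes1$ on $W$, and the
isomorphisms of the lemma are natural. \qed

\subsection{The other forms of the theorem}\label{variants.subsection}
The main result is now proved. Three companion statements in
\cite[\S3]{Ch} follow from it. Let $\DD=f_*\OO_Y/\OO_X$.

\smallskip
(a) \emph{The first cohomology.}
The map $\rho_m$ factors as
\[ S_m\lra H^0(\OO_X(m))\subseteq H^0(f_*\OO_Y(m))=R_m, \]
and the first arrow has cokernel $H^1(\II_X(m))$. Hence there is an
extension
\[ 0\lra H^1(\II_X(m))\lra H^1(C^\bullet)\lra E\lra0, \]
where $E$ is the image of $H^0(f_*\OO_Y(m))$ in $H^0(\DD(m))$. This is
the extension in \cite[Theorem 3.3]{Ch}.

\smallskip
(b) \emph{The complex of sheaves.}
The sum of the complexes (\ref{defC}) over all $m$ is a complex of graded
free $S$--modules, whose sheafification is the complex $\GG^\bullet$ of
\cite{Ch}. Multiplication by $w\in W$ defines maps $S\to S$ and
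$S/\mm^m\to S/\mm^{m+1}$, and hence compatible maps from each complex in
the proof to its counterpart for $m+1$. So the isomorphisms of Theorem
\ref{main} are $S$--linear.

Sheafifying, we find that the only cohomology sheaves of $\GG^\bullet$
are $\II_X$ in degree $0$ and $\DD$ in degree $1$, as in
\cite[Proposition 3.2]{Ch}. For $m\ge 0$, each $\GG^p(m)$ is a sum of
line bundles $\OO_{\PP^d}(t)$ with $t\ge m-d$, and these have no higher
cohomology. Thus $H^p(C^\bullet)$ is also the hypercohomology of
$\GG^\bullet(m)$.

\smallskip
(c) \emph{The alternate complex.}
For $i\ge1$, let
\[
Z_i=\ker\,(S_m\otimes\wedge^iW\to S_{m+1}\otimes\wedge^{i-1}W)
=H^0(\PP^d,\Omega^i(i+m)).
\]
The second complex of \cite[\S3.4]{Ch} has terms
$\widetilde C^p=M(n-p)\otimes Z_{n+1-p}$ for $p\le n$, and differential
$\delta$. Define $C^p\to\widetilde C^p$ to be $\partial$ on $Q(n-p,p)$
and zero on the other summands. This is a map of complexes, since
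$\partial^2=0$ and $\partial\delta=-\delta\partial$.

Filter both complexes by the index $\alpha$ of $M(\alpha)$. On the graded
piece of index $\alpha\ge0$, the map is $M(\alpha)$ tensored with the
augmentation of
\[
\cdots\lra S_{m-2}\otimes\wedge^{\alpha+3}W\lra
S_{m-1}\otimes\wedge^{\alpha+2}W\lra Z_{\alpha+1}\lra0,
\]
and this sequence is exact by (K2) applied to $S$. The filtrations are
finite, so the map is a quasi-isomorphism. Hence Theorem \ref{main} holds
for $\widetilde C^\bullet$ as well.

\section{A Computation}\label{computation.section}
Write $\chi$ for the character of a representation, and
$s_k=\chi(\Sym^kV)$. The theorem gives
\[ \sum_p(-1)^p\chi(C^p)=\chi(S_m)-\chi(R_m). \]
As a check, take $\lambda=(3\,2)$ and $m=4$. Then $S_4=\Sym^4(\Sym^5V^*)$
and $R_4=\Sym^8V^*\otimes\Sym^{12}V^*$. The Cayley--Sylvester and
Clebsch--Gordan formulae give
\[
\begin{aligned}
\chi(S_4)&=s_{20}+s_{16}+s_{14}+2s_{12}+s_{10}+2s_8+s_6+2s_4+s_0,\\
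\chi(R_4)&=s_{20}+s_{18}+s_{16}+\dots+s_6+s_4.
\end{aligned}
\]
The difference is $s_{12}+s_8+s_4+s_0-s_{18}$. This agrees with
\cite[\S4.1]{Ch}, where a machine computation gives
$\chi(H^0)=s_{12}+s_8+s_4+s_0$ and $\chi(H^1)=s_{18}$.

\section{Comments}\label{comments.section}
The complex (\ref{defC}) and the theorem are due to Chipalkatti, as is
the idea of passing to the top cohomology of negative powers of $L$.

The comparison of the bottom and top cohomology of an exact Koszul
complex is the mechanism of Green's duality theorem \cite[\S2]{Green}.
For $m=1$, our $\KK_\bullet$ is the ordinary Koszul complex of a linear
system without base points, and (\ref{compare}) is an instance of his
argument. Schenzel \cite[Corollary 3.7]{Schenzel} gives a version for
Cohen--Macaulay modules, and \cite[Lemma 2.3]{RSWY} applies the same
principle on projective space. Step 3 uses the familiar Koszul resolution
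of the graph of a morphism to affine space.

The point which I have not seen elsewhere is the use of the coefficient
ring $S/\mm^m$ in this problem. The truncation does three things: it makes
the $a_j$ nilpotent in Step 1, it produces the range $\alpha\le n-p$ in
Step 2, and it removes exactly the summand $S_m$ in Step 3.

Finally, the proof does not use the fact that $Y\to X$ is finite or
birational. With $M(\alpha)$ defined as $H^n(Y,L^{-\alpha-1})$, it
describes the equations of the image of any morphism from a projective
variety $Y$ of dimension $n\ge 1$ to $\PP^d$, provided that each $L^k$ has
cohomology only in degree $0$ for $k\ge0$, and only in degree $n$ for
$k<0$.

\end{document}
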